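# Multiagent Path Finding with Few Agents Is Hard on Subcubic Grid Graphs of Constant Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioravantes, Knop, Křišťan, Melissinos and Opler proved that makespan-optimal Multiagent Path Finding is W[1]-hard parameterized by the number $k$ of agents plus the maximum degree. We prove that it is W[1]-hard parameterized by $k$ even on induced subgraphs of the square grid with maximum degree 3, treewidth at most 5 and pathwidth at most 7. Under the Exponential Time Hypothesis, it has no $f(k)\,n^{o(k)}$-time algorithm on these graphs, which is tight. Both statements hold with and without swaps.

## 1. Introduction

An instance of Multiagent Path Finding (MAPF) consists of an undirected $n$-vertex graph $G$, an integer $\ell$ (the *makespan*), and $k$ agents. Agent $\alpha$ has a start $s_\alpha$ and a target $t_\alpha$. The starts are pairwise distinct, and so are the targets.

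A *schedule* gives each agent a position at each time $0,1,\dots,\ell$, beginning at its start and ending at its target. In each step an agent waits or moves along an edge. No two agents may occupy the same vertex at the same time. A *swap* occurs when two agents traverse one edge in opposite directions in the same step. MAPF *with swaps* asks whether a schedule exists. MAPF *without swaps* asks whether a swap-free schedule exists.

### Previous results

**Lower bounds.** Fioravantes et al. [12, Theorem 1] proved that MAPF is W[1]-hard parameterized by $k$ plus the maximum degree. Their graphs have maximum degree 3, but in general are neither planar nor of bounded treewidth.

Their reduction starts from a disjoint-paths problem in acyclic digraphs and preserves $k$. Such problems have $f(k)\,n^{o(k)}$ lower bounds under the Exponential Time Hypothesis (ETH) [3, 4], so we regard the tight exponent on unrestricted graphs as known. Bentert et al. [1] show W[1]-hardness on subcubic graphs for a variant in which agents enter and leave the graph.

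**Algorithms.** MAPF is fixed-parameter tractable (FPT) in the following settings:

- for $k+\ell$, for treewidth plus $\ell$, and for $k$ plus diameter, hence also for $k$ plus treedepth [12];
- for $k$ on full rectangular grids [11];
- for $k$ on trees without vertices of degree 2 [9]. On all trees, [9] gives an FPT algorithm with additive error polynomial in $k$.

If one minimizes the total distance travelled instead of the makespan, the problem is FPT for $k$ plus treewidth [8], and for $k$ on discretized simple polygons [7].

The parameterized complexity of motion planning on subgrids and on planar graphs has been raised repeatedly as an open problem; see [11, 8] and the introduction of [7]. For makespan, to our knowledge, the parameter $k$ was unresolved on planar graphs, on subgrids, and on graphs of bounded treewidth.

### New result

We resolve these three cases for makespan with one construction.

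**Theorem 1.** MAPF, with or without swaps, is W[1]-hard parameterized by $k$, even on instances satisfying all of the following:

1. $G$ is a connected induced subgraph of the square grid $\mathbb Z^2$, given with its embedding. In particular, $G$ is planar and bipartite.
2. $G$ has maximum degree 3.
3. $G$ has treewidth at most 5 and pathwidth at most 7.
4. $\ell$ equals the trivial lower bound $\max_\alpha \operatorname{dist}(s_\alpha,t_\alpha)$.

Unless ETH fails, these instances cannot be solved in time $f(k)\,n^{o(k)}$ for any computable function $f$.

The exponent is optimal up to a constant factor, since breadth-first search on configurations takes time $2^{O(k)}n^{k+O(1)}$ on subcubic graphs.

Assuming FPT $\ne$ W[1], the theorem also limits the algorithms above. The algorithm for full grids cannot be extended to grids with obstacles. Treedepth cannot be replaced by pathwidth. Tractability for $k$ plus treewidth does not carry over from total distance to makespan.

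### Idea of the proof

Directed disjoint paths and disjoint shortest paths are both FPT on planar graphs [6, 13], so we need a different source of hardness. We store values in the *departure times* of agents, rather than in their choice of path.

We send $r$ agents in each direction along one corridor that has passing places at prescribed positions. If none of them can wait, their departure times determine where they meet. The corridor then checks $r^2$ constraints.

The difficulty is to let an agent choose among many departure times while forbidding it to wait afterwards. We use a gadget, the *coupler*, in which releasing one agent early forces another agent to arrive early. Two couplers in a cycle make both timing constraints tight.

Agents with no spare time serve as moving obstacles, as they do in [12]. Encoding pairs by distinct differences is a standard device.

## 2. The construction

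Write $[q]=\{1,\dots,q\}$. We reduce from Clique: given a graph $F$ on vertex set $[N]$ and an integer $r$ with $2\le r\le N$, decide whether $F$ has a clique of size $r$. Clique is W[1]-hard parameterized by $r$ [10]. Under ETH it has no $f(r)N^{o(r)}$-time algorithm for any computable $f$ [2].

### 2.1 A numerical form of Clique

Put $M=rN$ and $m=8M^2+8$. Let $\kappa(i,u)=(i-1)N+u$, a bijection from $[r]\times[N]$ to $[M]$. For $i,j\in[r]$, define

$$D_i=\{8\kappa(i,u):u\in[N]\},\qquad D_{r+j}=\{8M\kappa(j,v):v\in[N]\}.$$

Each $D_g$ consists of $N$ multiples of 8 in the interval $[8,m-8]$. The sets $D_1,\dots,D_r$ are pairwise disjoint, and so are $D_{r+1},\dots,D_{2r}$. If $x\in D_i$ and $y\in D_{r+j}$, then $0\le y-x\le m-16$.

Call $(i,u)$ and $(j,v)$ *compatible* if either $i=j$ and $u=v$, or $i\ne j$ and $uv\in E(F)$. Let

$$S=\{8M\kappa(j,v)-8\kappa(i,u):(i,u)\text{ and }(j,v)\text{ are compatible}\}.$$

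**Lemma 2.** $F$ has a clique of size $r$ if and only if there are values $x_g\in D_g$, for $g\in[2r]$, such that

$$x_{r+j}-x_i\in S\qquad\text{for all }i,j\in[r].\tag{1}$$

*Proof.* Write $x_i=8\kappa(i,u_i)$ and $x_{r+j}=8M\kappa(j,v_j)$. The map $(q,q')\mapsto Mq'-q$ is injective on $[M]^2$. Hence (1) says exactly that $(i,u_i)$ and $(j,v_j)$ are compatible for all $i,j$. This means that $u_i=v_i$ for every $i$ and that $u_1,\dots,u_r$ are pairwise adjacent. ∎

Fix the lengths

$$B=2m,\qquad h=20rB,\qquad p_g=gB+|S|\quad(g\in[2r]),\qquad H=h+4+p_{2r},$$

$$T=2H+m+8,\qquad \ell=T+m=2H+2m+8.$$

The exact values in the first line matter only for the grid embedding. For correctness we use only $m<p_1<\dots<p_{2r}<H$.

### 2.2 The coupler

Let $D$ be one of the sets $D_g$. The *coupler* $K(D)$ consists of the following parts.

- Four disjoint paths, called *rows*:
$$a_{-1}a_0\cdots a_\ell,\qquad c_0\cdots c_m,\qquad d_0\cdots d_m,\qquad b_{-T}\cdots b_mb_{m+1}.$$
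- For each $x\in D$, a *rung*: a path of length $T$ from $c_x$ to $d_x$, with new internal vertices.
- For each $j\in\{0,\dots,m\}$ with $|j-x|\ge2$ for all $x\in D$, two edges $a_jc_j$ and $b_jd_j$, called *doors*.

The vertex $c_0$ is the *exit* and $d_m$ is the *entry*. These are the two *ports*. For $x\in D$ there are doors at indices $x\pm2$, and none at $x-1,x,x+1$. The picture shows one rung.

```
index        0        x-2      x      x+2        m
a:       o---o-- ... --o---o---o---o---o-- ... --o---o-- ... --o
             |         |               |         |
c:    exit   o-- ... --o---o---o---o---o-- ... --o
                               :
                               :  rung of length T
                               :
d:           o-- ... --o---o---o---o---o-- ... --o   entry
             |         |               |         |
b: o-- ... --o-- ... --o---o---o---o---o-- ... --o---o
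```

Give $a_j$ and $c_j$ *level* $j$, and give $b_j$ and $d_j$ level $T+j$. Along rung $x$ the levels are $x,x+1,\dots,x+T$. A door joins vertices of equal level. Every other edge of the coupler changes the level by exactly one. The ports have levels $0$ and $\ell$.

Each coupler has five *resident* agents:

| Agent | Start | Target |
|---|---|---|
| guard | $c_0$ | $d_m$ |
| first pusher | $a_0$ | $a_\ell$ |
| second pusher | $a_{-1}$ | $a_{\ell-1}$ |
| first leader | $b_{-T}$ | $b_m$ |
| second leader | $b_{-T+1}$ | $b_{m+1}$ |

Every resident's target is exactly $\ell$ levels above its start.

### 2.3 The whole instance

The *bus* consists of a path $z_{-p_{2r}}\cdots z_{p_{2r}}$ and, for each $p\in S$, a vertex $z'_p$ adjacent to $z_{p-1}$ and $z_{p+1}$.

For each $g\in[2r]$, take two copies $K_g^-$ and $K_g^+$ of $K(D_g)$, with their residents. We call these copies *partners*. If $g\le r$, then $K_g^-$ is the *sender* and $K_g^+$ is the *receiver*. If $g>r$, the roles are reversed. The *bus port* of a sender is its exit, and the bus port of a receiver is its entry.

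For each $g$, add the following paths, with new internal vertices:

- for each sign $\pm$, a *feeder* of length $H-p_g$ from the bus port of $K_g^\pm$ to $z_{\pm p_g}$;
- a *return wire* of length $2H$ from the exit of the receiver to the entry of the sender.

This defines a connected graph $G$. A coupler meets the rest of $G$ only in its ports, and each port has exactly one edge outside its coupler.

Finally, for each coupler add a *courier*. It starts at $a_1$ in that coupler, and its target is $b_{m-1}$ in the partner. The courier starting in the sender of pair $g$ is called *bus courier $g$*.

There are $4r$ couplers and $k=24r$ agents. The starts are distinct, as are the targets. Since $T=O(rm)$, we have

$$n=O(rNT)=O(r^4N^3).$$

The maximum degree is 3. Indeed, no vertex meets both a door and a rung, and the ports are ends of their rows. On the bus, the vertices $z_{p\pm1}$ for $p\in S$ and $z_{\pm p_g}$ for $g\in[2r]$ are all distinct.

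Let $Q$ be the union of the bus and the feeders. Define a coordinate $\psi$ on $Q$ by $\psi(z_p)=\psi(z'_p)=p$, and let $\psi$ run from $\pm p_g$ to $\pm H$ along the feeder to $K_g^\pm$. Then:

- $\psi$ changes by exactly one along each edge of $Q$;
- the bus port of $K_g^\pm$ has coordinate $\pm H$;
- for $0\le p\le m$, the only vertices with coordinate $p$ are $z_p$ and, if $p\in S$, also $z'_p$.

## 3. Correctness

### 3.1 A schedule yields a clique

Paths are simple throughout. We first rule out shortcuts.

**Lemma 3.** Let $K$ and $K'$ be partners.

(a) Every path in $G$ of length at most $\ell$ with both ends in $K$ lies in $K$.

(b) The distance from the exit of $K$ to the entry of $K'$ is $2H$. If $K$ is the sender, every shortest path between these vertices lies in $Q$.

*Proof.* By the levels, any path inside a coupler between its two ports has length at least $\ell$.

(a) Suppose a path with both ends in $K$ uses an edge outside $K$. It then contains a subpath between the two ports of $K$ that uses no edge of $K$. This subpath must traverse the return wire and must cross $K'$ from port to port. Its length is at least $2H+\ell>\ell$.

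(b) There is a path of length $2H<\ell$, either in $Q$ or along the return wire. A path between the two given ports that uses an edge of any coupler must cross that coupler from port to port, so it is not shortest. Thus a shortest path is the return wire if $K$ is the receiver, and lies in $Q$ if $K$ is the sender. In the latter case its ends have coordinates $-H$ and $H$, so its length is at least $2H$. ∎

For the rest of this subsection, fix a schedule. Swaps are allowed.

**Lemma 4.** In each coupler $K(D)$, at every time $t$, the pushers occupy $a_t,a_{t-1}$ and the leaders occupy $b_{t-T},b_{t-T+1}$. For some $x\in D$, the guard follows $c_0\cdots c_x$, then rung $x$, then $d_x\cdots d_m$, without waiting.

*Proof.* By Lemma 3(a) and the levels, each resident's start and target are at distance at least $\ell$ in $G$. Its route is therefore a path of length exactly $\ell$, traversed without waiting. By Lemma 3(a) this path lies in the coupler, so every step raises the level by one. In particular, no door is used. The stated routes are the only ones with these properties. ∎

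Call this $x$ the *value* of the coupler. The next lemma shows that the value determines both a release time and a deadline.

**Lemma 5.** Let $K$ be a coupler of value $x$.

(a) The courier starting in $K$ visits the exit of $K$ and stays in $K$ until its first such visit. That visit occurs at time at least $2x+4$.

(b) The courier ending in $K$ visits the entry of $K$. Its last such visit occurs at time at most $2H+2x+4$.

*Proof.* (a) We claim that the courier is at $a_{t+1}$ at time $t$, for $0\le t\le x+1$. This holds for $t=0$.

Suppose it holds for some $t\le x$. At time $t+1$ the pushers occupy $a_{t+1}$ and $a_t$, so the courier can neither wait nor step back. If there is a door at index $t+1$, then $t+1\le x$, because there is no door at $x+1$. In that case the guard occupies $c_{t+1}$ at time $t+1$. So the courier must move to $a_{t+2}$, which proves the claim.

The courier's target lies outside $K$, so it first reaches a port of $K$ at some time $\tau<\ell$. Until then it stays in $K$, and it uses at least one door. Reaching $d_m$ in this way would need $\ell-1$ level-raising steps and a door step, contradicting $\tau<\ell$. Hence the port is $c_0$.

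At time $x+1$ the courier is at $a_{x+2}$. From there it needs at least $x+2$ level-lowering steps and a door step. Thus

$$\tau\ge(x+1)+(x+2)+1=2x+4.$$

(b) Reverse time by $t\mapsto\ell-t$, and relabel the coupler by $a_j\leftrightarrow b_{m-j}$ and $c_j\leftrightarrow d_{m-j}$. This turns $K(D)$ into the coupler with rung set $\{m-y:y\in D\}$, and exchanges entry and exit. The leaders' routes in Lemma 4 become the pushers' routes, and the guard now uses rung $m-x$. The courier ending at $b_{m-1}$ becomes one that starts at $a_1$ and ends outside the coupler.

The argument of (a) therefore applies. In the original time direction, it shows that the last visit to the entry occurs at time at most

$$\ell-\bigl(2(m-x)+4\bigr)=2H+2x+4.\qquad∎$$

**Lemma 6.** For each $g$, the partners $K_g^-$ and $K_g^+$ have the same value $x_g\in D_g$. At every time $t$ with $2x_g+4\le t\le 2x_g+4+2H$, bus courier $g$ is in $Q$, at coordinate

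$$\psi_g(t)=\begin{cases}t-(H+2x_g+4)&\text{if }g\le r,\\ (H+2x_g+4)-t&\text{if }g>r.\end{cases}\tag{2}$$

*Proof.* Let partners $K,K'$ have values $x,x'$. The courier from $K$ to $K'$ first visits the exit of $K$ before it last visits the entry of $K'$. Lemmas 3(b) and 5 give

$$(2x+4)+2H\le 2H+2x'+4,$$

so $x\le x'$. The other courier gives $x'\le x$.

Hence $x=x'$, and all these bounds are attained. The bus courier is at the sender's exit at time $2x+4$, and at the receiver's entry exactly $2H$ steps later. It therefore follows a shortest path without waiting. By Lemma 3(b), this path lies in $Q$. Its coordinate runs from $-H$ to $H$ if $g\le r$, and from $H$ to $-H$ otherwise. This gives (2). ∎

**Lemma 7.** If a schedule exists, even one with swaps, then $F$ has a clique of size $r$.

*Proof.* Take the values from Lemma 6. Fix $i,j\in[r]$ and put $p=x_{r+j}-x_i$. Since $0\le p\le m<H$, formula (2) applies to both bus couriers $i$ and $r+j$ at time

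$$t=H+x_i+x_{r+j}+4.$$

Both have coordinate $p$ at that time. They occupy different vertices, so $z'_p$ exists and $p\in S$. Thus (1) holds, and Lemma 2 applies. ∎

### 3.2 A clique yields a swap-free schedule

**Lemma 8.** If $F$ has a clique of size $r$, then a swap-free schedule exists.

*Proof.* Choose values $x_g\in D_g$ satisfying (1). In both couplers of pair $g$, move the residents as in Lemma 4, using rung $x=x_g$. Each of the two couriers of this pair moves as follows, without waiting.

| Time interval | Route |
|---|---|
| $0$ to $x+1$ | $a_1,\dots,a_{x+2}$ in its starting coupler |
| $x+2$ to $2x+4$ | $c_{x+2},\dots,c_0$ |
| $2x+4$ to $2H+2x+4$ | a shortest path to the partner's entry |
| $2H+2x+4$ to $T+x-2$ | $d_m,\dots,d_{x-2}$ in the partner |
| $T+x-1$ to $\ell$ | $b_{x-2},\dots,b_{m-1}$ |

The doors at $x+2$ and $x-2$ exist, and the times agree because $T=2H+m+8$. In the middle phase, the bus courier uses $Q$ and the other courier uses the return wire. For each $p\in S$, bus couriers $g\le r$ use $z_p$, while bus couriers $g>r$ use $z'_p$.

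We check that there are no collisions or swaps.

*Inside a coupler.* The residents do not conflict with one another, and they use no doors. Only two couriers visit the coupler. The outgoing one is present until time $2x+4$ and the incoming one from time $2H+2x+4$, so they do not meet there.

On the $a$-row, the outgoing courier stays one position ahead of the first pusher and moves in the same direction. On the $b$-row, the incoming courier stays one position behind the first leader and moves in the same direction.

The guard is on the $c$-row only until time $x$, and the outgoing courier enters that row at time $x+2$. The incoming courier is on the $d$-row only until time $T+x-2$, and the guard enters that row at time $T+x$.

*On a return wire.* Only one agent uses its edges and internal vertices.

*In $Q$.* The bus couriers obey (2). The coordinates of any two that are in $Q$ at the same time differ by an even number. They are therefore never adjacent in $Q$, so they cannot swap.

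Two bus couriers travelling in the same direction have different values, because their sets $D_g$ are disjoint. Their coordinates are thus always different. Bus couriers $i\le r$ and $r+j$ have equal coordinates only at $p=x_{r+j}-x_i\in S$. There one occupies $z_p$ and the other occupies $z'_p$. ∎

The individual routes in this proof exist for any choice of $x_g\in D_g$, whether or not (1) holds. So every agent's start and target are at distance at most $\ell$. Residents attain equality, as shown in the proof of Lemma 4. This proves property 4 of Theorem 1.

## 4. Treewidth and pathwidth

**Lemma 9.** $G$ has treewidth at most 5 and pathwidth at most 7.

*Proof.* Let $\Gamma$ be the $4\times(m+1)$ grid with columns $C_j=\{a_j,c_j,d_j,b_j\}$, in this row order. A coupler is obtained from a subgraph of $\Gamma$ by subdividing the edges $c_xd_x$ and attaching four pendant paths.

The grid $\Gamma$ has a path decomposition of width 4 that starts with $C_0$, ends with $C_m$, and contains every $C_j$ as a bag. To pass from $C_j$ to $C_{j+1}$, treat the rows one at a time, adding the new vertex and then removing the old one.

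*Treewidth.* Adding $d_m$ to every bag shows that $\Gamma$ with the extra edge $c_0d_m$ has treewidth at most 5. Taking subgraphs, subdividing edges and attaching pendant paths preserve this bound. Hence a coupler with an extra edge between its ports has treewidth at most 5.

Let $G'$ be obtained from $G$ by replacing each coupler with an edge between its ports. Then $G'$ is series-parallel. To build it, start with the part of the bus between $z_{-p_1}$ and $z_{p_1}$. Add the path representing pair 1 in parallel, extend the bus in series at both ends, add the path representing pair 2 in parallel, and continue.

Thus $G'$ has treewidth at most 2. The graph $G$ is obtained by gluing the augmented couplers to $G'$ along their extra edges and then deleting those edges. Such clique-sums preserve the bound 5.

*Pathwidth.* Each rung or pendant path of a coupler attaches within one column $C_j$. For each such path, insert after the bag $C_j$ the bags $C_j\cup e$, where $e$ runs through the edges of the path in order. This gives a path decomposition of the coupler of width at most 5, with one port in its first bag and the other in its last.

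For each $g$, the sequence feeder, coupler, return wire, coupler, feeder is a chain whose consecutive pieces share one vertex. Concatenating decompositions gives a path decomposition of this chain of width at most 5. Add $z_{-p_g}$ and $z_{p_g}$ to every bag. The width is now at most 7.

List these decompositions in the order $g=2r,2r-1,\dots,1$. Between consecutive ones, advance the two retained bus vertices inward, one edge at a time, using bags of size 3. Finally, keep $z_{p_1}$ and sweep the central part of the bus from left to right, holding the bus vertices of two consecutive coordinates at a time. These last bags have size at most 4. ∎

## 5. Embedding in the square grid

**Lemma 10.** $G$ is isomorphic to an induced subgraph of $\mathbb Z^2$, and such an embedding can be computed in polynomial time.

*Proof.* **Bumps.** Consider a path $v_0\cdots v_L$ and a set $C\subseteq\{8,\dots,L-8\}$ of *centres*, any two differing by at least 8. Put $\eta(j)=1$ if $|j-x|\le1$ for some $x\in C$, and $\eta(j)=0$ otherwise. Define

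$$\xi(0)=0,\qquad \xi(j+1)=\xi(j)+1-|\eta(j+1)-\eta(j)|.$$

Place $v_j$ at $(\xi(j),\eta(j))$. This is an induced grid path from $(0,0)$ to $(L-2|C|,0)$. It is straight except for a *bump* at each centre $x$. With $q=\xi(x)$, the vertices $v_{x-2},\dots,v_{x+2}$ lie at

$$(q-1,0),\ (q-1,1),\ (q,1),\ (q+1,1),\ (q+1,0).$$

Taking $L=8s+8$ and $C=\{8,16,\dots,8s\}$ gives the following tool.

> (∗) A straight segment of length at least $6s+8$ can be replaced by an induced path that is longer by $2s$. The new path stays within distance 1 of the segment and agrees with it on the first and last six edges.

**One coupler.** Take $\xi,\eta$ for $L=m$ and $C=D$, and put $w=m-2N$. For $0\le j\le m$, place

$$a_j=(\xi(j),\,1+\eta(j)),\qquad c_j=(\xi(j),\,-\eta(j)),$$

$$d_j=(\xi(j),\,-T-2+\eta(j)),\qquad b_j=(\xi(j),\,-T-3-\eta(j)).$$

The grid adjacencies between different rows are exactly the pairs $a_jc_j$ and $b_jd_j$ with $\eta(j)=0$. These are exactly the doors.

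Draw rung $x$ vertically from $(\xi(x),-1)$ to $(\xi(x),-T-1)$. It has length $T$, and different rungs are at least six columns apart. Place the remaining vertices as follows:

- $a_{-1}=(0,2)$ and $a_{m+1}=(w+1,1)$;
- $a_{m+2},\dots,a_\ell$ run vertically from $(w+2,1)$ down to $(w+2,3-T)$;
- $b_{m+1}=(w,-T-4)$ and $b_{-1}=(-1,-T-3)$;
- $b_{-2},\dots,b_{-T}$ run vertically from $(-2,-T-3)$ up to $(-2,-5)$.

Draw the first four edges of the outside path at each port as a horizontal *stub*. The upper stub runs from $c_0=(0,0)$ to $(-4,0)$. The lower stub runs from $d_m=(w,-T-2)$ to $(w+4,-T-2)$. These placements create no additional adjacencies.

The drawing lies in the box $[-4,w+4]\times[-T-4,2]$. The two leftmost columns of the box contain only vertices of the upper stub, and the two rightmost contain only vertices of the lower stub. A half-turn about the centre of the box exchanges the two stubs.

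**All couplers.** Draw senders as above, and receivers rotated by this half-turn. In both cases the upper stub belongs to the feeder and the lower stub to the return wire.

Translate $K_g^\pm$ horizontally so that its upper stub ends at $(\pm gB,0)$. Its lower stub then ends at $(\pm gB+w+8,-T-2)$. Since $B=2m\ge w+18$, different boxes are at least ten columns apart.

**The bus.** Draw the bus path from left to right, starting at $(-2rB,h)$, with an upward bump centred at $z_{p+2}$ for each $p\in S$. All bumps lie between $z_0$ and $z_m$. Since $p_g=gB+|S|$, the vertex $z_{\pm p_g}$ lands at $(\pm gB,h)$.

For $p\in S$, write $z_p=(q,h)$. Then $z_{p-1}=(q-1,h)$ and $z_{p+1}=(q,h+1)$. Place $z'_p$ at $(q-1,h+1)$. Any preceding bump ends in column $q-4$ or earlier, so $z'_p$ has exactly its two required neighbours.

**The feeders.** Continue each upper stub vertically from $(\pm gB,0)$ to $(\pm gB,h)$. Including the stub, this path has length $h+4$. The required length is

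$$H-p_g=h+4+(2r-g)B.$$

Apply (∗) to the vertical segment with $s=(2r-g)B/2$. This is an integer, and $6s+8\le h$.

**The return wires.** Put $h_g=h-2(2r-g)$. Continue both lower stubs of pair $g$ downward for $h_g$ steps, and join the two ends horizontally. The resulting U-shaped paths are nested. Their vertical segments are at least $B$ columns apart, and their bottom segments are at least two rows apart.

Including the stubs, wire $g$ now has length $8+2h_g+2gB$. This falls short of $2H$ by $2s$, where

$$s=(2r-g)(B+2)+|S|\le 2r(B+2)\le3rB.$$

Here we used $|S|\le m$. Since

$$h_g\ge20rB-4r\ge18rB+8\ge6s+8,$$

we can apply (∗) to one vertical segment to obtain length exactly $2H$.

The bumps added by (∗) lie away from the boxes, the bus and the ends of their segments. They extend only one column sideways, so they create no adjacency with any other part of the drawing. The drawing is therefore an induced copy of $G$. All coordinates are explicit and polynomially bounded. ∎

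**Proof of Theorem 1.** The construction takes polynomial time and produces $k=24r$ agents on $n=O(N^7)$ vertices. By Lemmas 7 and 8, it is a correct reduction from Clique both with and without swaps. Properties 1–4 were proved in Lemma 10, Section 2.3, Lemma 9 and Section 3.2, respectively. This gives W[1]-hardness.

An $f(k)\,n^{o(k)}$-time algorithm for these instances would solve Clique in time $f'(r)N^{o(r)}$ for a computable $f'$, contradicting ETH. ∎

## 6. Large slack is necessary

Define the *slack* of an instance as $\sigma=\max_\alpha\bigl(\ell-\operatorname{dist}(s_\alpha,t_\alpha)\bigr)$. The reduction in [12, Theorem 1] gives its agents no slack, whereas our couriers have a great deal. The following variant of the time-expansion argument of [12] shows that this difference is unavoidable, unless FPT = W[1].

**Proposition 11.** MAPF, with or without swaps, is FPT parameterized by $k+\operatorname{tw}(G)+\sigma$.

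*Proof.* Reject if some start–target distance exceeds $\ell$. If agent $\alpha$ is at $v$ at time $t$ in a schedule, then

$$\operatorname{dist}(s_\alpha,v)\le t\le\ell-\operatorname{dist}(v,t_\alpha)\le\operatorname{dist}(s_\alpha,v)+\sigma.$$

Build a digraph on the pairs $(v,t)$ such that $0\le t-\operatorname{dist}(s_\alpha,v)\le\sigma$ for some $\alpha$. Each $v$ has at most $k(\sigma+1)$ copies. Add an arc from $(u,t)$ to $(v,t+1)$ whenever both exist and either $u=v$ or $uv\in E(G)$. If swaps are forbidden, route the at most two arcs arising from one edge and one time step through a common new vertex.

The instance has a schedule of the required kind exactly when there are vertex-disjoint directed paths from $(s_\alpha,0)$ to $(t_\alpha,\ell)$ for all $\alpha$.

In a tree decomposition of $G$, replace each vertex by its copies, and put each new vertex in a leaf bag with its neighbours. This bounds the treewidth of the underlying undirected graph by $k(\sigma+1)(\operatorname{tw}(G)+1)$. The existence of the paths is expressible in monadic second-order logic with quantification over arc sets, by a formula depending only on $k$. By Courcelle's theorem [5], testing such a formula is FPT in its length plus the treewidth. ∎

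Theorem 1 leaves open the smallest treewidth at which hardness occurs. It also does not decide the planar case for the total-distance objective [7] or for the variant studied in [1].
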